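\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\s}{\mathbf s}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{\Large\bf A short proof of existence and uniqueness of one-sided FKPP travelling waves for homogeneous fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of Knobloch's theorem that the one-sided FKPP equation of a homogeneous fragmentation has a travelling wave precisely at supercritical speeds, and that this wave is the extinction probability of the fragmentation with killing. Nonexistence, the critical speed included, follows from one Laplace transform, and uniqueness follows from a comparison argument. Beyond that we use only textbook properties of fragmentations and subordinators. In particular, the survival threshold of the killed process is derived rather than assumed.
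\end{abstract}

\section{Introduction}
This paper is about the integro-differential equation
\[
cf'(x)+\int_{\mathcal S}\Big(\prod_{n\in\N}f(x+\ln s_n)-f(x)\Big)\nu(\dd\s)=0,\qquad x>0,
\]
in which $\nu$ is the dislocation measure of a homogeneous fragmentation and the unknown $f$ equals $1$ on the negative half-line and decreases to $0$ at infinity. Knobloch \cite[Theorem~3]{Kno} proved that there is a solution if and only if $c$ exceeds an explicit critical value. The solution is then unique, and it is the probability that the fragmentation dies out when blocks are removed at an exponential barrier.

The argument in \cite{Kno} translates the equation into the martingale property of a product over the living blocks and then applies the theory of killed fragmentations developed in \cite{KK}. Here we work with the equation itself. It looks only to the left of $x$, where $1-f$ eventually vanishes, and it is convex in a suitable sense. These two features give nonexistence and uniqueness without any probability. The fragmentation is needed only to produce a solution, and for this we stop it at the first large dislocation of one block. As in \cite{Kno}, the measure $\nu$ may be infinite and dissipative. No result of \cite{Kno} or \cite{KK} is used.

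The paper is organised as follows. Section~\ref{s.frag} recalls the killed process and lists the standard facts that we need. The results are stated in Section~\ref{s.results}, and Section~\ref{s.related} relates them to earlier work. The last three sections contain the proofs.

We write $\land$ for the minimum and put $\ln0:=-\infty$. Empty products equal $1$.

\section{Fragmentation processes and the killing barrier}\label{s.frag}
In this section we fix the notation and the hypotheses, which are those of \cite{Kno}. Let $\mathcal S$ be the set of sequences $\s=(s_n)_{n\in\N}$ with $s_1\ge s_2\ge\dots\ge0$ and $\sum_ns_n\le1$. Let $\nu\ne0$ be a measure on $\mathcal S$ such that
\[
\nu(s_2=0)=0\qquad\text{and}\qquad\int_{\mathcal S}(1-s_1)\,\nu(\dd\s)<\infty.
\]
Since $s_2\le1-s_1$, we have
\begin{equation}\label{e.nu}
\int_{\mathcal S}(1\land|\ln s_1|)\,\nu(\dd\s)<\infty\qquad\text{and}\qquad\nu(s_2\ge\delta)<\infty\quad\text{for all }\delta>0.
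\end{equation}
Let $\underline p\in[-1,0]$ be the infimum of those $p>-1$ for which the integral
\[
\Phi(p):=\int_{\mathcal S}\Big(1-\sum_{n\in\N}s_n^{1+p}\Big)\nu(\dd\s)
\]
converges absolutely. On $(\underline p,\infty)$ the function $\Phi$ is smooth, strictly increasing and strictly concave. We assume that $(1+p)\Phi'(p)>\Phi(p)$ for some $p>\underline p$. Then $c_p:=\Phi(p)/(1+p)$ has a unique maximiser $\bar p\in(\underline p,\infty)$, and $c_{\bar p}=\Phi'(\bar p)>0$, cf.\ \cite[Lemma~1]{Ber03}.

Let $\mathcal P$ be the space of partitions $\pi=(\pi_n)_{n\in\N}$ of $\N$, with blocks listed by least element. The \emph{size} $|B|$ of a block $B$ is its asymptotic frequency. Let $\mu$ be the mixture under $\nu$ of Kingman's paint-box laws, so that $\nu$ is the image of $\mu$ under ranking the block sizes. We denote by $\Pi=(\Pi(t))_{t\ge0}$ the homogeneous fragmentation with dislocation measure $\nu$ and no erosion. It is built from a Poisson point process $(\pi(t),\kappa(t))_{t\ge0}$ on $\mathcal P\times\N$, whose characteristic measure is the product of $\mu$ and the counting measure. At an atom, the block $B=\Pi_{\kappa(t)}(t-)$ is split by $\pi(t)$ into blocks of sizes $|B||\pi_n(t)|$, $n\in\N$.

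We use three standard facts. For the first two see \cite{Ber01} and \cite[Chapter~3]{Ber06}, and for the third see \cite[Chapter~III]{Ber96}.
\begin{itemize}
\item[(F1)] Given the past at a finite stopping time, the blocks present at that time evolve as independent copies of $\Pi$, scaled by their sizes.
\item[(F2)] The \emph{tagged block} $\Pi_1$ defines a driftless, possibly killed subordinator $\xi(t):=-\ln|\Pi_1(t)|$, which jumps by $-\ln|\pi_1(t)|$ at the atoms with $\kappa(t)=1$. For $p>\underline p$,
\[
\E\Big(\sum_{n\in\N}|\Pi_n(t)|^{1+p}\Big)=\E\big(e^{-p\xi(t)};\,\xi(t)<\infty\big)=e^{-\Phi(p)t}.
\]
\item[(F3)] A driftless subordinator $\sigma$ satisfies $\sigma(t)/t\to0$ almost surely as $t\downarrow0$, and its Laplace exponent is $o(\theta)$ as $\theta\to\infty$.
\end{itemize}

Now fix $c>0$ and $x\in[-\infty,\infty)$. The \emph{height} of a block $B$ of $\Pi(t)$ is $x+ct+\ln|B|$. A block is killed, with all its descendants, as soon as its height is negative. Let $\zeta^x$ be the first time at which no block is alive, and set
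\[
\varphi(x):=\P(\zeta^x<\infty).
\]
The function $\varphi$ is nonincreasing and equals $1$ on $[-\infty,0)$. At most $e^{x+ct}$ blocks are alive at time $t$, so the process dies out if and only if the progeny of each of them does. Hence (F1) gives
\begin{equation}\label{e.branch}
\varphi(x)=\E\Big(\prod_{B\text{ alive at time }\tau}\varphi(x+c\tau+\ln|B|)\Big)
\end{equation}
for every almost surely finite stopping time $\tau$.

\section{The one-sided travelling wave problem}\label{s.results}
In this section we define travelling waves and state what we prove about them.

\subsection{Set-up}
Let $f:[-\infty,\infty)\to[0,1]$ be nonincreasing and equal to $1$ on $[-\infty,0)$. Put
\[
G_\s f(x):=\prod_{n\in\N}f(x+\ln s_n)\qquad\text{and}\qquad Lf(x):=\int_{\mathcal S}\big(G_\s f(x)-f(x)\big)\nu(\dd\s).
\]
Only the finitely many factors with $s_n\ge e^{-x}$ can differ from $1$. As the order of the factors is irrelevant, $Lf(x)$ is also the $\mu$-integral of $\prod_nf(x+\ln|\pi_n|)-f(x)$, which is the form used in \cite{Kno}. If $s_2<e^{-x}$, then $G_\s f(x)=f(x+\ln s_1)$. Therefore
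\begin{equation}\label{e.dom}
|G_\s f(x)-f(x)|\le f(x+\ln s_1)-f(x)+\one_{\{s_2\ge e^{-x}\}}.
\end{equation}

\begin{definition}[\cite{Kno}]
A function $f$ as above is a \emph{one-sided FKPP travelling wave} with speed $c$, or a \emph{wave} for short, if $\lim_{x\to\infty}f(x)=0$ and
\begin{equation}\label{e.wave}
cf'(x)+Lf(x)=0
\end{equation}
at every $x>0$ at which $f$ is differentiable. A function $f$ as above belongs to the class $\mathcal T$ if it tends to $0$ at infinity, is continuous on $(0,\infty)$, and its Dini derivative
\[
f'_+(x):=\limsup_{h\downarrow0}\frac{f(x+h)-f(x)}h
\]
is bounded on compact subsets of $(0,\infty)$.
\end{definition}

\subsection{Main results}
Our first result, proved in Section~\ref{s.equation}, says that $\varphi$ satisfies the equation at every positive speed.

\begin{theorem}\label{t.equation}
Let $c>0$. Then $\varphi$ is right-continuous at $0$ and locally Lipschitz on $(0,\infty)$. At every $x>0$ it has a right derivative, and $c\varphi'_+(x)+L\varphi(x)=0$.
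\end{theorem}

The second result is purely analytic and is proved in Section~\ref{s.analytic}.

\begin{theorem}\label{t.analytic}
If there is a wave with speed $c\in\R$, then $c>c_{\bar p}$. Any two waves in $\mathcal T$ with the same speed coincide on $(0,\infty)$.
\end{theorem}

In Section~\ref{s.main} we determine the limit of $\varphi$ at infinity and thereby obtain Knobloch's theorem.

\begin{theorem}\label{t.main}
If $c>c_{\bar p}$, then $\varphi$ is a wave in $\mathcal T$ with speed $c$. It is the only one, in the sense that every such wave $f$ satisfies $f(x)=\varphi(x)$ for all $x\ne0$ and $f(0+)=\varphi(0)$. If $c\le c_{\bar p}$, then no wave with speed $c$ exists, in $\mathcal T$ or otherwise.
\end{theorem}

Thus $f=\varphi$ everywhere under the normalisation $f(0)=f(0+)$. This normalisation is left implicit in \cite[Theorem~3]{Kno}, and Remark~\ref{r.origin} shows that it cannot be omitted.

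\section{Related results and methods}\label{s.related}
Let us indicate the background of Theorem~\ref{t.main} and of the ideas in our proof. For branching Brownian motion with absorption, one-sided waves were studied by means of extinction probabilities by Harris, Harris and Kyprianou \cite{HHK}. The FKPP equation for fragmentations was introduced by Berestycki, Harris and Kyprianou \cite{BHK}, who treated two-sided waves in the conservative case.

The only earlier proof of Theorem~\ref{t.main} that we know of is the one in \cite{Kno}. It passes in both directions between \eqref{e.wave} and a product martingale, and it obtains the regularity of $\varphi$ from scale functions and excursion theory. The critical speed, the limit of $\varphi$ and the uniqueness of the product martingale are then taken from Theorems~2 and~10 of \cite{KK}. These in turn rest on a change of measure and on the limit theory of additive martingales, including the critical one. None of these tools appears below.

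Two steps in Section~\ref{s.equation} have forerunners in \cite{Kno}. The increments of $\varphi$ are bounded there by an exit probability of the tagged block, as in our Lemma~\ref{l.lip}, and a first-jump decomposition is used there for finite $\nu$. The other techniques are classical in neighbouring settings. Laplace transforms were used to exclude travelling waves by Diekmann and Kaper \cite{DK}. Comparing one solution with the best multiple of another is Krasnosel'skii's method for concave operators \cite{Kra}; see Du, Li and Zhou \cite[Section~2.3]{DLZ} for a nonlocal KPP equation on a half-line with a bounded kernel. Survival through an embedded Galton--Watson process is an idea going back to Kingman \cite{Kin}; see also \cite{BLSW} for branching random walks with a barrier.

\section{The equation for the extinction probability}\label{s.equation}
This section contains the proof of Theorem~\ref{t.equation}. We fix $c>0$ and begin with the regularity of $\varphi$.

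\begin{lemma}\label{l.lip}
The function $\varphi$ is right-continuous on $\R$. Moreover, there is a nonincreasing function $K:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{e.lip}
0\le\varphi(x)-\varphi(y)\le K(y)(y-x)\qquad\text{for all }y>0\text{ and }x<y.
\end{equation}
\end{lemma}

\begin{proof}
By (F3) there is $\theta>0$ with $c\theta\ge\Phi(\theta)$. Set $K(y):=\theta/(1-e^{-\theta y})$. Since $yK(y)\ge1$, the bound is trivial for $x<0$. So let $0\le x<y$.

The height $X(t):=x+ct-\xi(t)$ of the tagged block is a nonconstant, possibly killed L\'evy process without upward jumps. Its exit time $\tau$ from $[0,y)$ is therefore almost surely finite, and either $X(\tau)=y$ or $X(\tau)\le0$. Let $\beta$ be the probability of the second case. In the first case the tagged block is alive at time $\tau$, so \eqref{e.branch} gives $\varphi(x)\le\varphi(y)+\beta$.

By the choice of $\theta$, the process $e^{\theta X}$ is a submartingale, and it is bounded up to time $\tau$. Optional stopping yields $e^{\theta x}\le(1-\beta)e^{\theta y}+\beta$, that is
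\[
\beta\le\frac{1-e^{-\theta(y-x)}}{1-e^{-\theta y}}\le K(y)(y-x).
\]
This proves \eqref{e.lip}, and only right-continuity at $0$ remains. If $x=0$, then by (F3) we almost surely have $X(t)\ge ct/2$ for all small $t$. Hence $\beta\to0$ as $y\downarrow0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.equation}]
In view of Lemma~\ref{l.lip} only the last assertion needs a proof. The idea is that, until its first large dislocation, the tagged block is the only living block.

Fix $x>0$ and $0<\varepsilon<e^{-x-c}$. Call $\pi$ \emph{large} if it lies in $A:=\{\pi\in\mathcal P:|\pi_1|\le1-\varepsilon\}$, and set
\[
\gamma:=\mu(A),\qquad m:=\int_{\mathcal P\setminus A}-\ln|\pi_1|\,\mu(\dd\pi),\qquad H(y):=\int_A\prod_{n\in\N}\varphi(y+\ln|\pi_n|)\,\mu(\dd\pi).
\]
Since $\xi$ is a subordinator, $\gamma$ and $m$ are finite and $m\to0$ as $\varepsilon\downarrow0$. The function $H$ is bounded, and it is right-continuous by Lemma~\ref{l.lip} and dominated convergence.

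Let $T$ be the time of the first large dislocation of the tagged block. Let $\sigma(t)$ be the sum of the jumps of $\xi$ up to time $t$ that come from dislocations outside $A$, and put $Y(t):=x+ct-\sigma(t)$. Then $\E(\sigma(t))=mt$. Moreover, $(T,\pi(T))$ is independent of $Y$ and has the distribution $e^{-\gamma r}\dd r\,\mu(\dd\pi)$ on $(0,\infty)\times A$.

Let $0<t\le1$. A block that splits off from the tagged block at a time $r\le t$ with $r<T$ has size less than $\varepsilon$. Its height is less than $x+c+\ln\varepsilon<0$, so it is killed at once. The tagged block has height $Y(r)$ at such times, and this is nonnegative if $\sigma(t)\le x$. On the event $\{\sigma(t)\le x\}$ the product in \eqref{e.branch} with $\tau=t\land T$ therefore equals
\[
\varphi(Y(t))\one_{\{T>t\}}+\one_{\{T\le t\}}\prod_{n\in\N}\varphi\big(Y(T)+\ln|\pi_n(T)|\big).
\]
Both this variable and the product in \eqref{e.branch} take values in $[0,1]$, and $\P(\sigma(t)>x)\le mt/x$. In addition, $|\E(\varphi(Y(t)))-\varphi(x+ct)|\le K(x)mt$ by \eqref{e.lip}. Taking expectations, we obtain
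\begin{equation}\label{e.expansion}
\Big|e^{-\gamma t}\varphi(x+ct)+\int_0^te^{-\gamma r}\,\E\big(H(Y(r))\big)\dd r-\varphi(x)\Big|\le Cmt,
\end{equation}
where $C:=K(x)+1/x$ does not depend on $\varepsilon$.

By (F3), almost surely $Y(r)$ tends to $x$ from the right as $r\downarrow0$. Thus $\E(H(Y(r)))\to H(x)$, and dividing \eqref{e.expansion} by $t$ gives
\[
\limsup_{t\downarrow0}\Big|\frac{\varphi(x+ct)-\varphi(x)}t+H(x)-\gamma\varphi(x)\Big|\le Cm.
\]
Finally let $\varepsilon\downarrow0$. The integral $L\varphi(x)$ converges absolutely by \eqref{e.nu}, \eqref{e.dom} and \eqref{e.lip}, and $A$ increases to the set $\{|\pi_1|<1\}$, whose complement is $\mu$-null. Hence $H(x)-\gamma\varphi(x)\to L\varphi(x)$, while $Cm\to0$. It follows that $(\varphi(x+ct)-\varphi(x))/t\to-L\varphi(x)$ as $t\downarrow0$.
\end{proof}

\section{Speed and comparison of travelling waves}\label{s.analytic}
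In this section we prove Theorem~\ref{t.analytic}. We shall twice use the following observation. If $w$ is a bounded nonnegative measurable function on $\R$, $a<b$ and $y\ge0$, then
\begin{equation}\label{e.shift}
\int_a^b\big(w(x)-w(x-y)\big)\dd x\le\big((b-a)\land y\big)\sup_{[a,b]}w.
\end{equation}
For $y\ge b-a$ this follows by dropping the subtracted term, and for $y<b-a$ the left-hand side is at most $\int_{b-y}^bw(x)\dd x$.

\begin{proof}[\bf Proof of Theorem~\ref{t.analytic}]
The first part of the proof deals with the speed. In the second part we integrate the equation, and in the third we compare two waves.

\medskip\noindent\underline{Part I}\quad
Let $f$ be a wave with speed $c$. Put $u:=1-f$, $q:=1+\bar p>0$ and $U:=\int_0^\infty e^{-qx}u(x)\dd x>0$. Since $\prod_n(1-u_n)\ge1-\sum_nu_n$ for $u_n\in[0,1]$, we have
\begin{equation}\label{e.linear}
G_\s f(x)-f(x)\ge\big(u(x)-u(x+\ln s_1)\big)-\sum_{n\ge2}u(x+\ln s_n).
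\end{equation}
If $s_2>0$, this inequality is strict for large $x$, because the left-hand side tends to $0$ whereas the limit superior of the right-hand side is at most $-1$.

The bracket and the sum in \eqref{e.linear} are nonnegative. As $u$ vanishes on $[-\infty,0)$, their integrals against $e^{-qx}\dd x$ over $(0,\infty)$ are $(1-s_1^q)U$ and $\sum_{n\ge2}s_n^qU$. Both are $\nu$-integrable, since $\bar p>\underline p$. Being monotone, $f$ is differentiable almost everywhere, so that $cu'=Lf$ almost everywhere. Integrating \eqref{e.linear} against $e^{-qx}\dd x\,\nu(\dd\s)$ thus yields
\[
c\int_0^\infty e^{-qx}u'(x)\dd x>\Phi(\bar p)U=c_{\bar p}\,qU>0.
\]
On the other hand, $u'\ge0$ and $\int_0^xu'(y)\dd y\le u(x)$, whence $0\le\int_0^\infty e^{-qx}u'(x)\dd x\le qU$. Consequently $c>c_{\bar p}$.

\medskip\noindent\underline{Part II}\quad
Every $f\in\mathcal T$ is locally Lipschitz on $(0,\infty)$. Indeed, if $f'_+>-k$ on $[a,b]\subset(0,\infty)$, then the continuous function $f(x)+kx$ can attain its maximum over $[a,b]$ only at $b$, so that $0\le f(a)-f(b)\le k(b-a)$. For a wave $f\in\mathcal T$ we can therefore integrate \eqref{e.wave} and obtain
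\begin{equation}\label{e.int}
c\big(f(a)-f(b)\big)=\int_{\mathcal S}\int_a^b\big(G_\s f(x)-f(x)\big)\dd x\,\nu(\dd\s)
\end{equation}
for $0<a<b$. The double integral converges absolutely, even for $a=0$, by \eqref{e.nu}, \eqref{e.dom} and \eqref{e.shift} with $w=1-f$. It does not depend on the value $f(0)$. After redefining $f(0):=f(0+)$, the function $f$ is thus continuous on $[0,\infty)$ and satisfies \eqref{e.int} for all $0\le a<b$.

\medskip\noindent\underline{Part III}\quad
Let $f,g\in\mathcal T$ be waves with speed $c$, both redefined at $0$ in this way. By Part~I we have $c>0$. For $\lambda\in[0,1]$ put $g_\lambda:=1-\lambda+\lambda g$. We claim:
\begin{equation}\label{e.claim}
\text{if $\lambda<1$ and $w:=g_\lambda-f\ge0$, then $\inf_{[0,\infty)}w>0$.}
\end{equation}
This suffices. Indeed, since $g_0\equiv1$, there is a largest $\lambda\in[0,1]$ with $g_\lambda\ge f$. If it were less than $1$, then by \eqref{e.claim} it could be increased. Hence $g\ge f$, and by symmetry $g=f$.

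Suppose that \eqref{e.claim} fails. As $w$ is continuous on $[0,\infty)$ and tends to $1-\lambda>0$, it has a largest zero $a\ge0$. Let $h\in(0,1)$, and let $b$ maximise $w$ over $[a,a+h]$. Then $b>a$ and $w(b)>0$.

As a function of $\lambda\in[0,1]$, the quantity $G_\s g_\lambda(x)$ is a finite product of nonnegative, nonincreasing affine functions, and hence is convex. Thus $G_\s g_\lambda\le1-\lambda+\lambda G_\s g$, that is $G_\s g_\lambda-g_\lambda\le\lambda(G_\s g-g)$. Subtracting $\lambda$ times \eqref{e.int} for $g$ from \eqref{e.int} for $f$, we get
\[
c\,w(b)\le\int_{\mathcal S}\int_a^b\Big(w(x)-\big(G_\s g_\lambda(x)-G_\s f(x)\big)\Big)\dd x\,\nu(\dd\s).
\]
The integrand is at most $w(x)$, because $g_\lambda\ge f$. If $s_2<e^{-a-1}$, it equals $w(x)-w(x+\ln s_1)$. Applying \eqref{e.shift} and dividing by $w(b)$, we arrive at
\[
c\le h\,\nu(s_2\ge e^{-a-1})+\int_{\mathcal S}(h\land|\ln s_1|)\,\nu(\dd\s).
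\]
By \eqref{e.nu} the right-hand side tends to $0$ as $h\downarrow0$. This contradicts $c>0$ and proves \eqref{e.claim}.
\end{proof}

\section{Existence of travelling waves at supercritical speeds}\label{s.main}
In this final section we check the boundary condition at infinity and complete the argument.

\begin{proof}[\bf Proof of Theorem~\ref{t.main}]
The case $c\le c_{\bar p}$ is contained in Theorem~\ref{t.analytic}. Let $c>c_{\bar p}$ and $\ell:=\lim_{x\to\infty}\varphi(x)$. Once we know that $\ell=0$, Theorem~\ref{t.equation} shows that $\varphi$ is a right-continuous wave in $\mathcal T$, and Theorem~\ref{t.analytic} gives uniqueness. We first show that $\ell\in\{0,1\}$ and then that $\ell<1$.

\medskip\noindent\underline{Part I}\quad
By Theorem~\ref{t.equation} we have $L\varphi=-c\varphi'_+\ge0$ on $(0,\infty)$. For $x\ge1$ it follows from \eqref{e.lip} that
\[
G_\s\varphi(x)-\varphi(x)\le\varphi(x+\ln s_1)\varphi(x+\ln s_2)-\varphi(x)\le1\land\big(K(1)|\ln s_1|\big).
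\]
The last expression is $\nu$-integrable, and the middle one tends to $\ell^2-\ell$ as $x\to\infty$ whenever $s_2>0$. Fatou's lemma gives $0\le\int_{\mathcal S}(\ell^2-\ell)\,\nu(\dd\s)$, and so $\ell\in\{0,1\}$.

\medskip\noindent\underline{Part II}\quad
Let $M_t$ be the number of blocks of the unkilled partition $\Pi(t)$ that have size at least $e^{-ct}$. Since $\Phi'(\bar p)=c_{\bar p}<c$, we can choose $\underline p<q<p<\bar p$ with $\Phi'(q)<c$. By the concavity of $\Phi$ and the definition of $\bar p$,
\begin{equation}\label{e.rates}
\Phi(p)<\Phi(q)+c(p-q)\qquad\text{and}\qquad\Phi(p)<c_{\bar p}(1+p).
\end{equation}
Every $z\in[0,1]$ satisfies
\[
z^{1+p}\le e^{-c(p-q)t}z^{1+q}+e^{-c_{\bar p}(1+p)t}\one_{\{z\ge e^{-ct}\}}+e^{c_{\bar p}(\bar p-p)t}z^{1+\bar p},
\]
where the three terms cover the cases $z<e^{-ct}$, $e^{-ct}\le z\le e^{-c_{\bar p}t}$ and $z>e^{-c_{\bar p}t}$, respectively. We sum over the block sizes of $\Pi(t)$ and use (F2) together with $\Phi(\bar p)=c_{\bar p}(1+\bar p)$ to obtain
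\[
e^{-\Phi(p)t}\le e^{-(\Phi(q)+c(p-q))t}+e^{-c_{\bar p}(1+p)t}\big(\E(M_t)+1\big).
\]
In view of \eqref{e.rates} this forces $\E(M_t)\to\infty$ as $t\to\infty$. Fix $t>0$ with $\E(M_t)>1$.

Let generation $0$ consist of the block $\N$. For $k\in\N$, let generation $k$ consist of those blocks of $\Pi(kt)$ that are contained in a block $B$ of generation $k-1$ and have size at least $e^{-ct}|B|$. By (F1) these generations form a Galton--Watson process whose offspring number is distributed as $M_t$. It is supercritical and so survives with positive probability.

If $1\le j\le k$ and $r\in[(j-1)t,jt]$, then the ancestor at time $r$ of a block of generation $k$ has size at least $e^{-cjt}\ge e^{-ct-cr}$. For $x=ct$, every block of generation $k$ is therefore alive at time $kt$. Hence $\ell\le\varphi(ct)<1$.
\end{proof}

\begin{remark}\label{r.survival}
The survival threshold of \cite[Theorem~2]{KK} is a by-product. Part~I of the last proof holds for every $c>0$. If $c\le c_{\bar p}$, then Theorems~\ref{t.equation} and~\ref{t.analytic} rule out $\ell=0$, and so $\varphi\equiv1$. If $c>c_{\bar p}$, then \eqref{e.claim} with $f=g=\varphi$ and $\lambda=0$ shows that $\varphi(0)<1$.
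\end{remark}

\begin{remark}\label{r.origin}
Let $\nu$ be the unit mass at $(\frac12,\frac12,0,\ldots)$ and let $c>c_{\bar p}$. Theorem~\ref{t.equation} then reads
\[
c\varphi'_+(x)=\varphi(x)-\varphi(x-\ln2)^2.
\]
The right-hand side jumps by $1-\varphi(0)^2>0$ at $x=\ln2$, so $\varphi$ is not differentiable there. Replacing $\varphi(0)$ by $1$ changes $L\varphi$ on $(0,\infty)$ only at this point, and thus produces another wave in $\mathcal T$. The value at the origin must therefore be normalised in any uniqueness statement.

The example also shows that the continuous differentiability asserted in \cite[Theorem~2]{Kno} requires an additional hypothesis. It is enough to assume that $\nu(s_n=z)=0$ for all $n\in\N$ and $z\in(0,1)$. In that case $L\varphi$ is continuous on $(0,\infty)$ by \eqref{e.dom}, \eqref{e.lip} and dominated convergence, and Theorem~\ref{t.equation} shows that $\varphi$ is continuously differentiable there.
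\end{remark}

\begin{thebibliography}{99}
\bibitem{BHK} J. Berestycki, S. C. Harris and A. E. Kyprianou (2011). Traveling waves and homogeneous fragmentation. \emph{Ann. Appl. Probab.} 21, 1749--1794.
\bibitem{Ber96} J. Bertoin (1996). \emph{L\'evy Processes}. Cambridge University Press.
\bibitem{Ber01} J. Bertoin (2001). Homogeneous fragmentation processes. \emph{Probab. Theory Related Fields} 121, 301--318.
\bibitem{Ber03} J. Bertoin (2003). The asymptotic behavior of fragmentation processes. \emph{J. Eur. Math. Soc.} 5, 395--416.
\bibitem{Ber06} J. Bertoin (2006). \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press.
\bibitem{BLSW} J. D. Biggins, B. D. Lubachevsky, A. Shwartz and A. Weiss (1991). A branching random walk with a barrier. \emph{Ann. Appl. Probab.} 1, 573--581.
\bibitem{DK} O. Diekmann and H. G. Kaper (1978). On the bounded solutions of a nonlinear convolution equation. \emph{Nonlinear Anal.} 2, 721--737.
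\bibitem{DLZ} Y. Du, F. Li and M. Zhou (2019). Semi-wave and spreading speed of the nonlocal Fisher-KPP equation with free boundaries. arXiv:1909.03711.
\bibitem{HHK} J. W. Harris, S. C. Harris and A. E. Kyprianou (2006). Further probabilistic analysis of the Fisher--Kolmogorov--Petrovskii--Piscounov equation: one sided travelling-waves. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 125--145.
\bibitem{Kin} J. F. C. Kingman (1975). The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} 3, 790--801.
\bibitem{Kno} R. Knobloch (2012). One-sided FKPP travelling waves in the context of homogeneous fragmentation processes. arXiv:1204.0758.
\bibitem{KK} R. Knobloch and A. E. Kyprianou (2011). Survival of homogeneous fragmentation processes with killing. arXiv:1104.5078.
\bibitem{Kra} M. A. Krasnosel'skii (1964). \emph{Positive Solutions of Operator Equations}. Noordhoff.
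\end{thebibliography}

\end{document}
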